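# Boundary control of the fractional heat equation: arbitrary control sets, optimal cost, and a smooth counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation for the integral fractional Laplacian on a bounded domain, controlled through its singular boundary trace. If $s>1/2$ and the boundary is connected and real-analytic, we prove null controllability in any time, with bounded controls, from any boundary set of positive measure. The cost is $\exp(CT^{-1/(2s-1)})$, and this exponent is optimal. If $s\le 1/2$, null controllability fails on every $C^2$ domain, even from the whole boundary. Analyticity cannot be replaced by $C^\infty$ smoothness: we construct a smooth domain, diffeomorphic to a ball, with an eigenfunction whose fractional normal derivative vanishes on an open part of the boundary.

## 1. Introduction

Let $N\ge2$ and $0<s<1$. Let $\Omega\subset\mathbb R^N$ be a bounded open set with $C^2$ boundary and outer normal $\nu$, and let $\rho=\operatorname{dist}(\cdot,\partial\Omega)$. For a measurable set $\omega\subset\partial\Omega$, consider
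$$
u_t+(-\Delta)^su=0\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\overline\Omega,\qquad \rho^{1-s}u=f1_\omega\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1}
$$

Write $\|\cdot\|$ for the $L^2$ norm. Let $A=A_\Omega$ be the self-adjoint operator of the form
$$
\mathcal E(v,w)=\frac{c_{N,s}}2\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,dx\,dy
$$
on $V(\Omega)=\{v\in H^s(\mathbb R^N):v=0\text{ a.e. outside }\Omega\}$. Let $\mathcal F$ be the space of real finite linear combinations of its eigenfunctions, and put $\gamma v=(v/\rho^s)|_{\partial\Omega}$. As in [BWZ], solutions of (1) are understood by transposition. The final state is determined by
$$
\langle u(T),v_0\rangle=\langle u_0,e^{-TA}v_0\rangle+\Gamma(s)\Gamma(1+s)\int_0^T\!\!\int_\omega f(t)\,\gamma e^{-(T-t)A}v_0\,dS\,dt,\qquad v_0\in\mathcal F. \tag{2}
$$
Let $K_q(\omega,T)\in[0,\infty]$ be the infimum of the constants $K$ such that every $u_0\in L^2(\Omega)$ can be driven to $u(T)=0$ with $\|f\|_{L^q(\omega\times(0,T))}\le K\|u_0\|$.

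### Known results

Biccari, Warma and Zuazua [BWZ] proved null controllability for $s>1/2$ from
$$\partial\Omega^+=\{x\in\partial\Omega:x\cdot\nu>0\}.$$
Their proof gives $K_2(\partial\Omega^+,T)\le C\exp(CT^{-\theta})$ for every $\theta>\frac{3-2s}{2s-1}$. To my knowledge this is the best previous result for (1). They ask whether every nonempty open subset of the boundary suffices, as it does for the classical heat equation [LR]. They also conjecture that controllability fails for $s\le1/2$.

The threshold $s=1/2$ is known for interior control on an interval [BH] and for the spectral fractional Laplacian, which is a different operator [MZ, M1]. Koenig [K1, K2] proved negative results for fractional heat equations without boundary.

### New results

For $s>1/2$ put
$$\beta=\frac1{2s-1}.$$
The *analytic part* of $\partial\Omega$ is the relatively open set of points near which $\partial\Omega$ is real-analytic. Let $\Sigma_\omega$ be the union of those components of the analytic part that meet $\omega$ in positive measure.

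**Theorem 1.** *Let $1/2<s<1$, and suppose that the closure of $\partial\Omega^+\setminus\omega$ is contained in $\Sigma_\omega$. Then there is $C=C(s,\Omega,\omega)$ such that*
$$K_\infty(\omega,T)\le C\exp(CT^{-\beta})\qquad\text{for all }T>0.$$
*In particular, this holds in each of the following cases:*

- *(a) $\partial\Omega$ is real-analytic, and $\omega$ is any set with positive measure in each component of $\partial\Omega$;*
- *(b) $\partial\Omega$ is $C^2$, and $\omega=\partial\Omega^+$.*

**Theorem 2.** *Let $\omega=\partial\Omega$.*

- *(a) If $0<s\le1/2$, then for every $T>0$ some $u_0\in L^2(\Omega)$ cannot be driven to zero by an $L^2$ control.*
- *(b) If $1/2<s<1$, there is $c>0$ such that $K_2(\partial\Omega,T)\ge\exp(cT^{-\beta})$ for all small $T$.*

**Theorem 3.** *For every $N\ge2$ and $1/2<s<1$ there is a bounded $C^\infty$ domain $\Omega$, with closure diffeomorphic to a closed ball, whose second eigenfunction $\phi$ satisfies $\gamma\phi=0$ on a nonempty relatively open set $\omega\subset\partial\Omega$.*

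In Theorem 3, identity (2) shows that no control on $\omega$ affects $\langle u(T),\phi\rangle$. Thus both null and approximate controllability fail for every $T$. The question of [BWZ] therefore has a positive answer for connected analytic boundaries and a negative answer for connected $C^\infty$ boundaries. Theorem 2 proves their conjecture and shows that the exponent $\beta$ is optimal.

## 2. Tools

We use the norm $\|v\|_{H^s}^2=\mathcal E(v,\bar v)+\|v\|^2$ and write $x=(x',x_N)$. The balls of radius $r$ in $\mathbb R^N$, $\mathbb R^{N-1}$ and $\mathbb C^{N-1}$ are $B_r$, $B_r'$ and $\mathbb B_r$. Since bounded Lipschitz functions are multipliers of $H^\theta(\mathbb R^N)$ for $0\le\theta\le1$,
$$
|\langle b\cdot\nabla v,w\rangle|\le C\|b\|_{W^{1,\infty}}\|v\|_{H^\theta}\|w\|_{H^{1-\theta}}. \tag{3}
$$

We use the following known results.

**(F1) Semigroup bounds.** On any open set, $e^{-tA}$ is positive and dominated by the semigroup on $\mathbb R^N$. Hence it contracts $L^\infty$, and $\|e^{-tA}\|_{L^2\to L^\infty}\le C_{N,s}t^{-N/4s}$. On a bounded open set, connected or not, the first eigenvalue is simple and has a nonnegative eigenfunction.

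**(F2) Boundary regularity** [RS]. If $Av\in L^\infty(\Omega)$, then
$$\|v\|_{C^s(\mathbb R^N)}+\|v/\rho^s\|_{C(\overline\Omega)}\le C\|Av\|_\infty .$$
With (F1), this gives
$$
\|\gamma e^{-tA}v_0\|_\infty\le Ct^{-1-N/4s}\|v_0\|. \tag{4}
$$
If $s>1/2$, each $v\in\mathcal F$ satisfies $|\nabla v|\le C_v\rho^{s-1}$, so $\mathcal F\subset H^1(\mathbb R^N)$.

**(F3) Generalized Pohozaev identity** [DFW, Theorem 1.3]. For $s>1/2$, $u,v\in\mathcal F$ and a Lipschitz vector field $X$ on $\mathbb R^N$,
$$
-\Gamma(1+s)^2\int_{\partial\Omega}\gamma u\,\gamma v\,X\cdot\nu\,dS=\int_\Omega\big(Av\,X\cdot\nabla u+Au\,X\cdot\nabla v\big)+\mathcal E_X(u,v).
$$
Here $\mathcal E_X$ is obtained from $\mathcal E$ by multiplying its kernel by
$$
\operatorname{div}X(x)+\operatorname{div}X(y)-(N+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
$$

**(F4) Propagation of smallness** [Ve; AEWZ]. If $F$ is holomorphic with $|F|\le M$ on $\mathbb B_{4r}$, and $E\subset B_r'$ has positive measure, then
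$$\sup_{B_r'}|F|\le CM^{1-\theta}\|F\|_{L^1(E)}^\theta .$$
The constants $C$ and $\theta\in(0,1)$ depend only on $N$, $r$ and $|E|$.

**(F5) Local boundary estimates.** Let $s>1/2$ and $0<\alpha<\min(2s-1,1-s)$. Let $\|h\|_{C^3(B_8')}\le1/10$, $d=x_N-h(x')$, $U_r=B_r\cap\{d>0\}$ and $2\le r<r'\le8$. Suppose that $u\in H^s\cap L^\infty(\mathbb R^N)$ solves $(-\Delta)^su=f$ in $U_{r'}$ and vanishes in $B_{r'}\setminus U_{r'}$. Then
$$
\|u\|_{C^s(B_r)}\le C(\|u\|_\infty+\|f\|_{L^\infty(U_{r'})}),\qquad
\|u/d^s\|_{C^{1+\alpha}(\overline{U_r})}\le C(\|u\|_\infty+\|f\|_{C^s(U_{r'})}).
$$
See [FR, §2.6] for the first estimate and [AR, Theorem 1.4 and §4] for the second. The constants depend on $h$ only through the stated bound on its norm.

## 3. Analyticity of the trace

In this section and the next, $s>1/2$.

**Proposition 4.** *Suppose that $\Omega\cap B_1=\{x\in B_1:x_N>h(x')\}$, where $h(0)=0$ and $h$ extends holomorphically to $\mathbb B_1$ with $|\nabla h|\le1$. Let $u_0,v_0\in\mathcal F$, $t>0$, $u=e^{-tA}u_0$ and $v=e^{-tA}v_0$. Then*
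$$G(x')=(\gamma u\,\gamma v)(x',h(x'))$$
*extends holomorphically to $\mathbb B_{c_1}$, where it satisfies*
$$|G|\le C\exp(Ct^{-\beta})\|u_0\|\|v_0\|.$$
*The constants $c_1\in(0,1)$ and $C$ depend only on $N$ and $s$.*

The proof uses a complex version of the parameter trick of [An, EPS], followed by (F3).

*Proof.* By the semigroup property we may assume $t\le1$. Take $\chi\in C_c^\infty(B_{1/2};[0,1])$ with $\chi=1$ on $B_{1/4}$. For $z\in\mathbb B_{c_0}$, with $c_0$ small, set
$$
\Phi_z(x)=x+\big(\chi(x)z,\ h(x'+\chi(x)z)-h(x')\big),
$$
and $\Phi_z(x)=x$ outside $B_{1/2}$. Cauchy's estimates give $\|\Phi_z-\mathrm{id}\|_{C^2}\le Cc_0$ and $\|\partial_z\Phi_z\|_{C^2}\le C$. For real $z$, the map $\Phi_z$ is a diffeomorphism of $\mathbb R^N$. It preserves $x_N-h(x')$ in $B_{1/2}$, and hence preserves $\Omega$.

Define
$$
J_z=\det D\Phi_z,\qquad q_z(x,y)=\sum_i\big(\Phi_z^i(x)-\Phi_z^i(y)\big)^2,\qquad
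\mathcal K_z=\tfrac12c_{N,s}J_z(x)J_z(y)\,q_z^{-(N+2s)/2}.
$$
We have $\|J_z-1\|_{W^{1,\infty}}\le Cc_0$ and $q_z=|x-y|^2(1+O(c_0))$. So $\mathcal K_z$ is holomorphic in $z$, and $\mathcal K_z=\mathcal K_0(1+O(c_0))$. Let $\mathcal E_z$ be the bilinear form with kernel $\mathcal K_z$ on the complexification of $V=V(\Omega)$. For real $z$,
$$\mathcal E_z(w\circ\Phi_z,\varphi\circ\Phi_z)=\mathcal E(w,\varphi).$$

*Step 1: holomorphy in $L^2$.* For $0\le\tau\le t$ put $\zeta=\tau z/t$ and $b=(D\Phi_\zeta)^{-1}\partial_\tau\Phi_\zeta$. Then $\|b\|_{W^{1,\infty}}\le C/t$. For real $z$, the function $w(\tau)=(e^{-\tau A}u_0)\circ\Phi_\zeta$ solves
$$
\langle w_\tau,\varphi\rangle+a_\tau(w,\varphi)=0\quad(\varphi\in V),\qquad w(0)=u_0, \tag{5}
$$
where $a_\tau(w,\varphi)=\mathcal E_\zeta(w,\varphi/J_\zeta)-\langle b\cdot\nabla w,\varphi\rangle$.

This form is bounded on $V$ and holomorphic in $z\in\mathbb B_{c_0}$. Its principal part satisfies
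$$|\mathcal E_\zeta(w,\bar w/J_\zeta)-\mathcal E(w,\bar w)|\le Cc_0\|w\|_{H^s}^2 .$$
By (3), interpolation and Young's inequality,
$$
|\langle b\cdot\nabla w,\bar w\rangle|\le\frac Ct\|w\|_{H^{1/2}}^2\le\frac Ct\|w\|_{H^s}^{1/s}\|w\|^{2-1/s}\le\frac14\|w\|_{H^s}^2+Ct^{-1-\beta}\|w\|^2 .
$$
Hence, for $c_0$ small,
$$\operatorname{Re}a_\tau(w,\bar w)\ge\tfrac12\|w\|_{H^s}^2-Ct^{-1-\beta}\|w\|^2 .$$

By Lions' theorem [LM, Chapter 3], the map $w\mapsto(w_\tau+a_\tau(w,\cdot),w(0))$ is an isomorphism from $L^2(0,t;V)\cap H^1(0,t;V')$ onto $L^2(0,t;V')\times L^2(\Omega)$. It depends holomorphically on $z$, and so does its inverse. Solving (5) for complex $z$ therefore extends $z\mapsto u\circ\Phi_z$ holomorphically, with values in $L^2$. Gronwall's inequality bounds the extension by $\exp(Ct^{-\beta})\|u_0\|$.

*Step 2: holomorphy in $V$.* For $j=0,1$ and real $z$, the function $u_z^j=(A^ju)\circ\Phi_z$ satisfies
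$$
\mathcal E_z(u_z^j,\varphi)+\int J_zu_z^j\varphi=\int J_z\,\big[((A+1)A^ju)\circ\Phi_z\big]\,\varphi\qquad(\varphi\in V).
$$
Step 1, with time $t/2$ and initial datum $(A+1)A^je^{-tA/2}u_0$, extends the right side holomorphically. The left side is uniformly coercive for complex $z$. By Lax–Milgram, $u_z^j$ extends holomorphically in $V$, with norm at most $C\exp(Ct^{-\beta})\|u_0\|$. Define $v_z^j$ in the same way.

*Step 3: the trace.* Fix $\vartheta\in C_c^\infty(-\frac1{16},\frac1{16})$ with $\vartheta(0)=1$. For $\eta\in C_c^\infty(B'_{1/16})$, let
$$X=\eta(x')\,\vartheta(x_N-h(x'))\,e_N .$$
This field is supported where $\chi=1$. For real $z$, put
$$X_z=X\circ\Phi_z^{-1}=\eta(x'-z)\,\vartheta(x_N-h(x'))\,e_N .$$
Then $(\operatorname{div}X_z)\circ\Phi_z=\operatorname{div}X$. On the support of $X$ we have $J_z=1$ and $D\Phi_ze_N=e_N$. Applying (F3) to $X_z$ and changing variables gives
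$$
\begin{aligned}
\Gamma(1+s)^2\int G(x'+z)\eta(x')\,dx'={}&\langle X\cdot\nabla u_z^0,v_z^1\rangle+\langle X\cdot\nabla v_z^0,u_z^1\rangle\\
&+\iint(u_z^0(x)-u_z^0(y))(v_z^0(x)-v_z^0(y))\,m_z\mathcal K_z\,dx\,dy,
\end{aligned}
$$
where
$$
m_z=\operatorname{div}X(x)+\operatorname{div}X(y)-(N+2s)\frac{(X(x)-X(y))\cdot(\Phi_z(x)-\Phi_z(y))}{q_z}.
$$

By Step 2 and (3), the right side is holomorphic on $\mathbb B_{c_0}$ and bounded by $M\|\eta\|_{C^1}$, with $M=C\exp(Ct^{-\beta})\|u_0\|\|v_0\|$. Since $H^N(\mathbb R^{N-1})\subset C^1$, Cauchy's estimates give
$$\|\partial^\mu G\|_{H^{-N}(B'_{1/16})}\le MC^{1+|\mu|}|\mu|!$$
for every multi-index $\mu$. The local Sobolev inequality
$$\sup_{B'_{1/32}}|F|\le C\sum_{|\mu|\le2N}\|\partial^\mu F\|_{H^{-N}(B'_{1/16})}$$
turns these into bounds of the same form in $L^\infty(B'_{1/32})$. Summing the Taylor series of $G$ proves the proposition. ∎

## 4. Proof of Theorem 1

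It suffices to treat $T\le1$. Let $v(t)=e^{-tA}v_0$ with $v_0\in\mathcal F$, and write $\|\cdot\|_+$ for the norm of $L^2(\partial\Omega^+)$. For $\Lambda\ge1$, let $\mathcal F_\Lambda$ be the span of the eigenfunctions with eigenvalue at most $\Lambda$. Steps 1 and 2 follow [BWZ], with a sharper estimate of the cross term.

*Step 1: low-frequency waves.* Let $p(\zeta)\in\mathcal F_\Lambda$ solve $p''+Ap=0$. Its energy $E=\frac12\|p'\|^2+\frac12\mathcal E(p,p)$ is constant. By (F3) with $X=x$,
$$
\frac d{d\zeta}\int p'\Big(x\cdot\nabla p+\frac{N-s}2p\Big)=\frac{\Gamma(1+s)^2}2\int_{\partial\Omega}(\gamma p)^2\,x\cdot\nu\,dS-sE .
$$
Since $1-s<s$, interpolation gives $\|p'\|_{H^{1-s}}\le C\Lambda^{(1-s)/2s}\|p'\|$. By (3), the integral on the left is thus bounded in modulus by $C\Lambda^{(1-s)/2s}E$. Integrating up to $L=C_0\Lambda^{(1-s)/2s}$, with $C_0\ge1$ large, gives
$$
\|p'(0)\|^2\le C\int_0^L\|\gamma p\|_+^2\,d\zeta. \tag{6}
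$$

*Step 2: transmutation.* We use the kernel of [EZ]:
$$
e(t)=\exp\Big(-\frac{6L^2}t-\frac{6L^2}{T-t}\Big),\qquad k(\zeta,t)=\sum_{n\ge0}(-1)^ne^{(n)}(t)\frac{\zeta^{2n+1}}{(2n+1)!}.
$$
Let $d=\min(t,T-t)$. Cauchy's estimate on a disc of radius $d/2$ gives $|e^{(n)}(t)|\le n!(2/d)^n\exp(-4L^2/d)$. Hence $|k|\le L\exp(-2L^2/d)$ for $|\zeta|\le L$. Also $k_t+k_{\zeta\zeta}=0$.

If $v_0\in\mathcal F_\Lambda$, then $p(\zeta)=\int_0^Tk(\zeta,t)v(t)\,dt$ solves the wave equation. Expanding in eigenfunctions,
$$\|p'(0)\|=\Big\|\int_0^Te(t)v(t)\,dt\Big\|\ge\tfrac T2\exp(-48L^2/T)\|v(T)\|.$$
So (6) yields
$$
\|v(T)\|\le\exp\big(C\Lambda^{(1-s)/s}/T\big)\int_0^T\|\gamma v\|_+\,dt,\qquad v_0\in\mathcal F_\Lambda. \tag{7}
$$

*Step 3: all frequencies.* Take $\Lambda=RT^{-1-\beta}$ with $R\ge1$. Then
$$\Lambda T=RT^{-\beta},\qquad \Lambda^{(1-s)/s}/T=R^{(1-s)/s}T^{-\beta}.$$
For $v_0\in\mathcal F$, split $v=v^\le+v^>$ at the eigenvalue $\Lambda$. We have $\|v^>(T)\|\le e^{-\Lambda T}\|v_0\|$, and (4) gives
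$$\|\gamma v^>(t)\|_\infty\le CT^{-1-N/4s}e^{-\Lambda T/4}\|v_0\|\qquad(T/2\le t\le T).$$
Apply (7) to $v^\le$ on $(T/2,T)$. Since $(1-s)/s<1$, we can fix $R$, independently of $T$, so that
$$
\|v(T)\|\le e^{C_1T^{-\beta}}\int_{T/2}^T\|\gamma v\|_+\,dt+\tfrac12e^{-T^{-\beta}}\|v_0\|. \tag{8}
$$

*Step 4: passing to $\omega$.* Let $T/2\le t\le T$, $G=(\gamma v(t))^2$ and $M=e^{CT^{-\beta}}\|v_0\|$, with $C$ large. By (4), $|\gamma v(t)|\le M$.

After a rigid motion and a dilation, Proposition 4 applies near every point of $\Sigma_\omega$. Cover the closure of $\partial\Omega^+\setminus\omega$ by finitely many small coordinate balls. Join each of them, by a finite chain of overlapping coordinate balls in $\Sigma_\omega$, to one that meets $\omega$ in positive measure. Applying (F4) along these chains gives
$$\|G\|_{L^1(\partial\Omega^+)}\le CM^{2(1-\theta)}\|G\|_{L^1(\omega)}^\theta,$$
with $C$ and $\theta\in(0,1)$ independent of $t$, $T$ and $v_0$. Therefore
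$$\|\gamma v(t)\|_+\le CM^{1-\theta/2}\|\gamma v(t)\|_{L^1(\omega)}^{\theta/2}.$$
Insert this in (8) and use Young's inequality. For all $T\le1$,
$$
\|v(T)\|\le e^{C_2T^{-\beta}}\int_0^T\|\gamma v\|_{L^1(\omega)}\,dt+e^{-T^{-\beta}}\|v_0\|. \tag{9}
$$

*Step 5: telescoping,* as in [M2, AEWZ]. Define $q\in(0,1)$ by $q^{-\beta}=1+1/C_2$. Put $t_j=q^jT$ and $w_j=\exp(-C_2(t_j-t_{j+1})^{-\beta})$. On $(t_{j+1},t_j)$, inequality (9) reads
$$
w_j\|v(t_j)\|-w_{j+1}\|v(t_{j+1})\|\le\int_{t_{j+1}}^{t_j}\|\gamma v\|_{L^1(\omega)}\,dt .
$$
Summing over $j\ge0$ gives
$$\|e^{-TA}v_0\|\le e^{CT^{-\beta}}\|\gamma v\|_{L^1(\omega\times(0,T))}.$$
Thus $\gamma v\mapsto-\langle u_0,e^{-TA}v_0\rangle$ is a well-defined functional on a subspace of $L^1(\omega\times(0,T))$, of norm at most $e^{CT^{-\beta}}\|u_0\|$. The Hahn–Banach theorem and (2) give the required $L^\infty$ control. ∎

## 5. Proof of Theorem 2

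We transfer observability to solutions on $\mathbb R^N$ and test it on concentrated solutions. The latter idea is in the spirit of [K1, K2].

Suppose that every $u_0\in L^2(\Omega)$ can be driven to zero in time $T$. By (2) and the uniform boundedness principle, there is $K<\infty$ such that
$$
\|e^{-TA}v_0\|\le K\|\gamma e^{-tA}v_0\|_{L^2(\partial\Omega\times(0,T))},\qquad v_0\in\mathcal F. \tag{10}
$$
If $K_2(\partial\Omega,T)$ is finite, we may take $K=\Gamma(s)\Gamma(1+s)K_2(\partial\Omega,T)$.

Inequality (10) extends to $v_0\in C_c^\infty(\Omega)$. Indeed, by (4) it extends to $e^{-\varepsilon A}v_0$. We can then let $\varepsilon\to0$, because $\|\gamma e^{-tA}v_0\|_\infty\le C\|Av_0\|_\infty$.

*Reduction to the whole space.* After a translation, $0\in\Omega$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on a ball $B_d$, and let $Y=C^2([0,T];H^{N+2}(\mathbb R^N))$.

Let $w$ solve $w_t+(-\Delta)^sw=0$ on $\mathbb R^N\times[0,T]$, and be smooth in time with values in every $H^m$. Put $y=(1-\chi)w$ and $F=(y_t+(-\Delta)^sy)|_\Omega$. Then $\|F\|_\infty+\|F_t\|_\infty\le C\|y\|_Y$, and
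$$
e^{-tA}(\chi w(0))=\chi w(t)+R(t),\qquad R(t)=\int_0^te^{-(t-\tau)A}F(\tau)\,d\tau .
$$
Integration by parts gives
$$AR(t)=F(t)-e^{-tA}F(0)-\int_0^te^{-(t-\tau)A}F_t(\tau)\,d\tau .$$
By (F1) and (F2), $\|R(t)\|+\|\gamma R(t)\|_\infty\le C(1+T)\|y\|_Y$. Since $\gamma(\chi w)=0$, (10) implies
$$
\|w(T)\|_{L^2(\mathbb R^N)}\le C(1+T)^2(1+K)\,\|(1-\chi)w\|_Y. \tag{11}
$$

*The case $s\ne1/2$.* Let $P_t$ be the kernel of $e^{-t(-\Delta)^s}$ on $\mathbb R^N$. By subordination, $P_t$ is an average of the Gaussians $(4\pi r)^{-N/2}e^{-x\cdot x/4r}$ with respect to a probability measure in $r$.

If $x\neq0$ and $z\in\mathbb C^N$ satisfies $|z-x|\le|x|/4$, then $\operatorname{Re}(z\cdot z)\ge|x|^2/2$. Hence $|P_t(z)|\le C|x|^{-N}$, uniformly in $t$. Cauchy's estimates and the scaling identity $2st\,\partial_tP_t=-(N+x\cdot\nabla)P_t$ give
$$
|\partial_t^j\partial^\mu P_t(x)|\le C^{1+|\mu|}|\mu|!\,t^{-j}|x|^{-N-|\mu|},\qquad j\le2 .
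$$

For $n\ge1$ take $w(t)=\partial_1^nP_{T+t}$. For some $C_0\ge1$,
$$\|(1-\chi)w\|_Y\le(1+T^{-2})(C_0n)^n .$$
For $k\ge1$, Plancherel's theorem on the unit ball centred at $(k+1)e_1$ gives
$$\|w(T)\|\ge ck^n\exp(-2T(3k)^{2s}).$$
With $k=eC_0n$, inequality (11) becomes
$$
1+K\ge c\,T^2(1+T)^{-4}\exp(n-C_1Tn^{2s}).
$$
If $s<1/2$, letting $n\to\infty$ gives a contradiction. If $s>1/2$ and $T$ is small, take $n=\lfloor(2C_1T)^{-\beta}\rfloor$. The exponent is then at least $n/2$, which proves (b).

*The case $s=1/2$.* Now $P_t(x)=c_Nt(t^2+|x|^2)^{-(N+1)/2}$. For $|x|\ge d$, this formula is holomorphic in $t$ on the strip $|\operatorname{Im}t|<d/2$. Hence
$$
\Psi(\tau)=\big((1-\chi)P_{\cdot+\tau},\ P_{T+\tau}\big)\in Y\times L^2(\mathbb R^N)
$$
is real-analytic for $\tau\in(-T,\infty)$.

Let $\mathcal M$ be the closed span of $\{\Psi(\tau):\tau>0\}$. By (11), on $\mathcal M$ the norm of the second component is bounded by a constant times the norm of the first. Analytic continuation in the quotient by $\mathcal M$ shows that $\Psi(\tau)\in\mathcal M$ for all $\tau>-T$. As $\tau\downarrow-T$, the first component stays bounded, while $\|P_{T+\tau}\|\to\infty$. This is a contradiction. ∎

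## 6. Proof of Theorem 3

Fix $s>1/2$ and $\alpha$ as in (F5). We first find a union of three balls whose second eigenfunction behaves like $(x_N)_+^{1+s}$ at one boundary point. This is the profile of a regular free boundary point in the fractional obstacle problem [CSS].

Near such a point, raising the boundary by $k$ changes the trace by approximately a nonzero multiple of $k$. After joining the balls, we use this fact to cancel the trace on an open set. The iteration is a Newton scheme on shrinking domains, as in KAM theory.

### 6.1. Three lemmas

**Lemma 5.** *Let $U$ be a bounded smooth open set. Let $U_j$ be open subsets of a fixed ball such that $|U_j\setminus U|\to0$ and every compact subset of $U$ lies in $U_j$ for large $j$. Then $\lambda_l(U_j)\to\lambda_l(U)$ for each $l$. If $\lambda_l(U)$ is simple, the normalized eigenfunctions converge in $L^2$, up to sign.*

*Proof.* The density of $C_c^\infty(U)$ in $V(U)$ and the min–max principle give $\limsup\lambda_l(U_j)\le\lambda_l(U)$. By Rellich's theorem, along subsequences the eigenfunctions converge in $L^2$ and weakly in $H^s$. Their limits are orthonormal, lie in $V(U)$, and are eigenfunctions. This gives the reverse inequality and the last claim. ∎

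**Lemma 6.** *Fix $R>0$ and $0=\ell_0<\ell_1<\ell_2<\ell_3$. Let $U,U'\subset B_R$ be smooth open sets, and let $D=U\cap U'$. Suppose that, for $l\le3$, the $l$-th eigenvalues of $U$, $U'$ and $D$ lie within $\frac1{10}\min_j(\ell_{j+1}-\ell_j)$ of $\ell_l$. Let $i\in\{1,2\}$, and let $\phi,\phi'$ be normalized $i$-th eigenfunctions of $U,U'$ with $\langle\phi,\phi'\rangle\ge0$. Then*
$$\|\phi-\phi'\|_\infty\le CZ,\qquad Z=\sup_{\mathbb R^N\setminus D}(|\phi|+|\phi'|),$$
*where $C$ depends only on $N$, $s$, $R$ and the $\ell_l$.*

*Proof.* The eigenfunctions are uniformly bounded by (F1), so we may assume that $Z$ is small. Let $\lambda,\lambda'$ be their eigenvalues. Let $\mathcal G=A_D^{-1}$, extended by zero to $L^2(B_R)$.

The function $\phi-\lambda\mathcal G\phi$ is $\mathcal E$-orthogonal to $V(D)$ and equals $\phi$ outside $D$. The same holds for $\phi'$. By the weak maximum principle,
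$$\|\phi-\lambda\mathcal G\phi\|_\infty\le Z,\qquad\|\phi'-\lambda'\mathcal G\phi'\|_\infty\le Z .$$
Apart from the simple eigenvalue $1/\lambda_i(D)$, the spectrum of $\mathcal G$ is at a fixed distance from $1/\lambda$ and $1/\lambda'$. The spectral theorem and the sign condition therefore give
$$\|\phi-\phi'\|+|\lambda-\lambda'|\le CZ .$$
It follows that $w=\phi-\phi'$ satisfies $\|w-\lambda\mathcal Gw\|_\infty\le CZ$. By (F1), $\mathcal G$ is uniformly bounded on $L^\infty$, and $\mathcal G^m:L^2\to L^\infty$ is uniformly bounded for a fixed integer $m>N/4s$. Iterating $m$ times gives $\|w\|_\infty\le C\|w\|+CZ\le CZ$. ∎

Put $[u]=\sup_x|u(x)|(1+|x|)^{-1-s}$.

**Lemma 7.** *Let $U$ be a bounded smooth open set with $U\cap B_8=\{x\in B_8:x_N>h(x')\}$ and $\|h\|_{C^3(B_8')}\le1/10$. If $u$ is an eigenfunction of $U$ with eigenvalue $\lambda\le1$, then*
$$\|u/(x_N-h)^s\|_{C^{1+\alpha}(\overline{U\cap B_2})}\le C(N,s,\alpha)\,[u].$$

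*Proof.* Take $\chi\in C_c^\infty(B_8)$ equal to $1$ on $B_7$. In $U\cap B_6$ we have $(-\Delta)^s(\chi u)=\lambda u+f$, where
$$f(x)=c_{N,s}\int(1-\chi(y))u(y)|x-y|^{-N-2s}\,dy .$$
On $B_6$,
$$|\nabla f|\le C[u]\int_{|y|>7}|y|^{1+s-N-2s-1}\,dy\le C[u].$$
Testing the equation against a fixed $\varphi\in C_c^\infty(B_1(3e_N))$ of integral one gives $|\int f\varphi|\le C[u]$. Hence $\|f\|_{C^1(B_6)}\le C[u]$. Now apply the two estimates of (F5) in turn to $\chi u$. ∎

### 6.2. The starting configuration

**Lemma 8.** *There is a union $\Omega_*$ of three balls with disjoint closures, with $\lambda_1<\lambda_2<\lambda_3$, that has the following properties. Near $0$ it equals $\{x_N>h_*(x')\}$, where $h_*$ is analytic, $h_*(0)=0$ and $\nabla h_*(0)=0$. Its first and second normalized eigenfunctions satisfy, near $0$,*
$$
\psi_*=(x_N-h_*)_+^s\big(b_*+O(|x|)\big),\qquad\phi_*=(x_N-h_*)_+^s\big(a_*x_N+O(|x|^{1+\alpha})\big),
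$$
*with $a_*,b_*>0$.*

*Proof. Two balls.* Let $D=B_1(Le_N)\cup B_1(-Le_N)$. The operator $A_D$ is the direct sum of the operators of the two balls, plus an integral operator whose norm tends to zero as $L\to\infty$. Let $\psi_\pm$ be the ground states of the two balls.

For large $L$ we have $\lambda_2(D)<\lambda_3(D)$, and the span of the first two eigenfunctions is close to that of $\psi_\pm$. The first eigenvalue is simple, with eigenfunction even in $x_N$. So the second eigenvalue is simple too, and its eigenfunction $\phi_D$ can be chosen $L^2$-close to $(\psi_+-\psi_-)/\sqrt2$. In particular, $\phi_D$ is odd in $x_N$.

The function
$$F_D(x)=c_{N,s}\int_D\phi_D(y)|x-y|^{-N-2s}\,dy$$
vanishes on $\{x_N=0\}$, and for large $L$
$$m:=\partial_NF_D(0)=c_{N,s}(N+2s)\int_D\phi_D(y)\,y_N|y|^{-N-2s-2}\,dy>0 .$$
Fix such an $L$.

*A small third ball.* By [Dy], there are $\kappa_0,\kappa_1>0$ such that, for every constant $c$,
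$$A_{B_1}^{-1}(c+y_N)=(1-|y|^2)_+^s(\kappa_0c+\kappa_1y_N).$$
For $0\le c\le2\kappa_1/\kappa_0$, add the ball $B=B_\tau(\tau ce_N)$ to $D$. All limits below are as $\tau\to0$ and are uniform in $c$.

By Lemma 5, the first three eigenvalues of $D\cup B$ are distinct for small $\tau$, and its second eigenpair $(\lambda,\phi)$ converges to that of $D$. Since $\phi$ is uniformly bounded, $(A_D-\lambda)(\phi1_D)=O(\tau^N)$ and $\|\phi1_D\|^2=1-O(\tau^N)$. The spectral gap then gives
$$\|\phi1_D-\phi_D\|=O(\tau^N)=o(\tau).$$

Define $F$ like $F_D$, with $\phi$ in place of $\phi_D$. On $B_1$, the function $w(y)=\tau^{-1-2s}\phi(\tau(y+ce_N))$ solves
$$
A_{B_1}w=\tau^{2s}\lambda w+\tau^{-1}F(\tau(y+ce_N)). \tag{12}
$$
The last term converges to $m(c+y_N)$ in $C^1(\overline{B_1})$. By (F2), $w$ is bounded in $C^s$. By (F2) and a rescaled form of (F5),
$$Q:=w/(1-|y|^2)^s\longrightarrow m(\kappa_0c+\kappa_1y_N)\quad\text{in }C^{1+\alpha}\text{ near }-e_N .$$

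Fix $\tau$ small. Then $\partial_NQ(-e_N)>0$ for every $c$, and $Q(-e_N)$ has opposite signs at the two ends of the range of $c$.

The value $Q(-e_N)$ is continuous in $c$. Indeed, after translating $B$ to a fixed ball, only the bounded coupling operator between $B$ and $D$ depends on $c$, and it is norm-continuous. So $\lambda$ and $F$ are continuous in $c$, and (12) and (F5) give the claim.

Choose $c$ with $Q(-e_N)=0$. By simplicity, $\phi$ is even or odd under $x'\mapsto-x'$. It is even because $\partial_NQ(-e_N)\ne0$. Thus $\nabla'Q(-e_N)=0$. Translating the lowest point of $B$ to the origin gives the expansion of $\phi_*$.

Finally, $\psi_*\ge0$ is not identically zero on $D$. Hence $A_B(\psi_*1_B)\ge c'$ for some $c'>0$, and $\psi_*\ge c'A_B^{-1}1$. With (F5), this gives the expansion of $\psi_*$. ∎

### 6.3. Joining the balls and rescaling

Join the three balls by two thin tubes that avoid a fixed neighbourhood of $0$, and smooth the junctions. This gives smooth domains containing $\Omega_*$ whose closures are diffeomorphic to a closed ball.

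As the tubes shrink, the first two eigenfunctions converge in $L^2$ by Lemma 5, and they stay uniformly bounded by (F1). By Lemma 7 at a fixed scale and Arzelà–Ascoli, their quotients by $(x_N-h_*)^s$ converge uniformly near $0$.

For each small $\delta>0$, choose such a domain $\Omega^\delta$ with $|\Omega^\delta\setminus\Omega_*|\le\delta$ and with these quotients within $\delta^2$ of their limits. Put
$$O=\delta^{-1}\Omega^\delta,\qquad h_0(x')=\delta^{-1}h_*(\delta x').$$
Then $\|h_0\|_{C^3(B_8')}\le C\delta$, and $h_0$ is holomorphic on $\mathbb B_8$ with $|\nabla h_0|\le C\delta$.

Call a smooth function $h$ *admissible* if $h-h_0$ is supported in $\overline{B_1'}$ and $\|h-h_0\|_{C^3}\le\sigma$. We will first fix $\sigma$ small and then take $\delta$ small. **The constants below do not depend on $\sigma$, $\delta$ or $h$.**

Let $O_h$ be obtained from $O$ by replacing the graph of $h_0$ with that of $h$. The sets $\delta O_h$, and their pairwise intersections, agree with $\Omega^\delta$ outside $B_{2\delta}$. By Lemma 5, their first three eigenvalues and first two eigenfunctions converge to those of $\Omega_*$ as $\delta\to0$, uniformly in $h$. So Lemma 6 applies to any two of the sets $\delta O_h$.

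Let $\psi_h,\phi_h$ be the first two normalized eigenfunctions of $\delta O_h$, with signs chosen to make them close to $\psi_*,\phi_*$. Set
$$
u_h(x)=\frac{\phi_h(\delta x)}{a_*\delta^{1+s}},\qquad v_h(x)=\frac{\psi_h(\delta x)}{b_*\delta^s}.
$$
These are eigenfunctions of $O_h$, with eigenvalues at most $C\delta^{2s}\le1$. The estimate of Lemma 6 is homogeneous, so it holds for them as well.

Lemma 8, the choice of $\Omega^\delta$ and the uniform boundedness of $\phi_{h_0},\psi_{h_0}$ give $[u_{h_0}]+[v_{h_0}]\le C$. They also give
$$
u_{h_0}=(x_N-h_0)_+^s\big(x_N+O(\delta^\alpha)\big),\qquad v_{h_0}=(x_N-h_0)_+^s\big(1+O(\delta)\big)\qquad\text{in }B_2. \tag{13}
$$
By Lemmas 6 and 7,
$$\|u_h-u_{h_0}\|_\infty\le C\sigma^s([u_h]+[u_{h_0}]).$$
Since $[u_h]\le[u_{h_0}]+\|u_h-u_{h_0}\|_\infty$, we can absorb when $\sigma$ is small. The same argument applies to $v_h$. Thus
$$
[u_h]+[v_h]\le C,\qquad\|u_h-u_{h_0}\|_\infty+\|v_h-v_{h_0}\|_\infty\le C\sigma^s. \tag{14}
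$$

Lemma 7 now gives, for $|x'|\le3/2$ and $0\le t\le1/2$,
$$
\begin{aligned}
u_h(x',h(x')+t)&=t^s\big(g_h(x')+a_h(x')t+O(t^{1+\alpha})\big),\\
v_h(x',h(x')+t)&=t^s\big(b_h(x')+O(t)\big),
\end{aligned} \tag{15}
$$
with $a_h$ and $b_h$ uniformly bounded in $C^\alpha$.

By (13) and (14), the left sides of (15) equal $t^{1+s}$ and $t^s$ up to $O(\sigma^s+\delta^\alpha)$. Evaluating at $t_0$ and $2t_0$ yields
$$|a_h-1|+|b_h-1|\le Ct_0^\alpha+Ct_0^{-1-s}(\sigma^s+\delta^\alpha).$$
Choose $t_0$ small and then fix $\sigma$ small. For all small $\delta$ we obtain
$$
\tfrac12\le a_h,b_h\le2,\qquad|g_{h_0}|\le C\delta^\alpha. \tag{16}
$$
It remains to find an admissible $h$ with $g_h=0$ on $B'_{1/2}$.

### 6.4. Moving the boundary

**Lemma 9.** *Let $\kappa=s\alpha/4$. Let $h$ and $\tilde h=h+k$ be admissible, and let $E\subset\overline{B_1'}$ be a compact set containing the support of $k$. Suppose that $|k|\le\varepsilon$ and $|g_h|\le\varepsilon$ on $E$, with $\varepsilon$ sufficiently small. Then*
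$$|g_{\tilde h}-g_h-(1+s)a_hk|\le C\varepsilon^{1+\kappa}\quad\text{on }E .$$

*Proof.* Write $g,a$ and $\tilde g,\tilde a$ for the coefficients in (15), and put $m=\varepsilon+\sup_E|\tilde g|$. Between the two graphs, (15) gives $|u_h|+|u_{\tilde h}|\le C\varepsilon^sm$. By Lemma 6,
$$\|u_h-u_{\tilde h}\|_\infty\le C\varepsilon^sm .$$

Let $\ell=\varepsilon^{1-\alpha/4}$, $t\in\{\ell,2\ell\}$ and $x'\in E$. At the point $(x',h(x')+t)$,
$$
\begin{aligned}
t^{-s}u_h&=g+at+O(\ell^{1+\alpha}),\\
t^{-s}u_{\tilde h}&=(1-k/t)^s\tilde g+(1-k/t)^{1+s}\tilde at+O(\ell^{1+\alpha})\\
&=\tilde g+\tilde at-(1+s)\tilde ak+O(\ell^{1+\alpha}+m\varepsilon/\ell).
\end{aligned}
$$
Therefore
$$\tilde g-g-(1+s)\tilde ak+(\tilde a-a)t=O(\mathcal R),\qquad\mathcal R=\ell^{1+\alpha}+m(\varepsilon/\ell)^s\le\varepsilon^{1+\alpha/2}+m\varepsilon^\kappa .$$
Subtracting the relations for the two values of $t$ gives $|\tilde a-a|\le C\mathcal R/\ell$. Since $|k|\le\ell$, it follows that
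$$|\tilde g-g-(1+s)ak|\le C\mathcal R .$$
In particular $m\le C\varepsilon+Cm\varepsilon^\kappa$. For small $\varepsilon$ this gives $m\le C\varepsilon$, and so $\mathcal R\le C\varepsilon^{1+\kappa}$. ∎

We need two further facts to control derivatives in the iteration.

First, put $H_h=g_hb_h$. On the graph of $h$,
$$\gamma u_h\,\gamma v_h=(1+\nabla h\cdot\nabla h)^sH_h .$$
Suppose that $h$ extends holomorphically, with $|\nabla h|\le1/2$, to $y'+\mathbb B_r$, where $y'\in B_1'$ and $r\le1/8$. Apply Proposition 4 with $t=1$ to the domain $r^{-1}(O_h-(y',h(y')))$. The two rescaled eigenfunctions have eigenvalues at most $1$, and their $L^2$ norms are bounded by a constant times a fixed power of $(\delta r)^{-1}$. Hence, for some $m_0=m_0(N,s)$,
$$
H_h\text{ is holomorphic on }y'+\mathbb B_{c_1r},\qquad|H_h|\le C(\delta r)^{-m_0}. \tag{17}
$$

Second, for each $\eta\in(0,1)$ there is $c_\eta\in(0,1/2)$ with the following property. Let $F$ be holomorphic on $\mathbb B_r$, with $|F|\le M$ everywhere and $|F|\le\varepsilon\le M$ at real points. Then
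$$
|F|\le\varepsilon^{1-\eta}M^\eta\quad\text{on }\mathbb B_{c_\eta r}. \tag{18}
$$
To see this at $x+iy$, apply the two-constants theorem to $\zeta\mapsto F(x+\zeta y/|y|)$ on the upper half-disc of radius $r/2$. The harmonic measure of the semicircle at $i|y|$ tends to zero with $|y|/r$.

### 6.5. The iteration

Put $m_1=m_0(1+2/\alpha)$, $\eta=\kappa/(4+4m_1)$ and $q=c_1c_\eta/2$. These numbers do not depend on $\delta$. Define
$$
\varepsilon_0=\delta^{\alpha/2},\qquad r_n=q^n\varepsilon_0^{\kappa/2},\qquad\varepsilon_{n+1}=r_n^{\alpha/2}\varepsilon_n,\qquad R_n=\tfrac12+2^{-n-1}.
$$
For small $\delta$ we have $r_n\le2^{-n-3}$ and $r_0^{\alpha\kappa/4}\le q$. By induction, the second inequality gives
$$
\varepsilon_n^{\kappa/2}\le r_n\qquad\text{for all }n. \tag{19}
$$

We construct admissible functions $h_n$ with the following properties. A subscript $n$ on $g,a,b,H$ stands for $h_n$.

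- (i) $\|h_n-h_0\|_{C^3}\le\sigma(1-2^{-n})$.
- (ii) $h_n|_{B'_{R_n}}$ extends holomorphically to $\{|\operatorname{Re}z|<R_n,\ |\operatorname{Im}z|<r_n\}$, with $|\nabla h_n|\le\frac12-2^{-n-2}$.
- (iii) $|g_n|\le\varepsilon_n$ on $B'_{R_n}$.

For small $\delta$ these hold at $n=0$, by (16) and the properties of $h_0$. Assume that they hold at step $n$, and let $R_n'=R_n-2^{-n-3}$.

*The correction.* Let $|y'|\le R_n'$. We have $\delta\ge\varepsilon_n^{2/\alpha}$ and $r_n\ge\varepsilon_n$. So (17) gives $|H_n|\le C\varepsilon_n^{-m_1}$ on $y'+\mathbb B_{c_1r_n}$. At the real points of this ball, $|H_n|\le2\varepsilon_n$. By (18),
$$
|H_n|\le C\varepsilon_n^{1-\kappa/4}\quad\text{on }y'+\mathbb B_{2r_{n+1}}. \tag{20}
$$
These local extensions agree on overlaps.

Multiply $1/((1+s)a_nb_n)$ by a fixed cutoff supported in $B'_{3/2}$ and equal to $1$ on $B_1'$. Let $W_n$ be the convolution of the result with a normalized Gaussian of width $r_{n+1}$. Then $W_n$ is entire, $|W_n|\le C$ for $|\operatorname{Im}z|\le2r_{n+1}$, and
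$$
|1-(1+s)a_nb_nW_n|\le Cr_n^\alpha\quad\text{on }B_1'. \tag{21}
$$

Take $\chi_n\in C_c^\infty(B'_{R_n'})$ equal to $1$ on $B'_{R_{n+1}}$, with $\|\chi_n\|_{C^j}\le C_j2^{nj}$. Define
$$k_n=-\chi_nW_nH_n,\qquad h_{n+1}=h_n+k_n .$$
By (20) and Cauchy's estimates,
$$
\|k_n\|_{C^j}\le C_j\,\varepsilon_n^{1-\kappa/4}\,r_{n+1}^{-j}\qquad\text{for every }j. \tag{22}
$$

*Properties (i) and (ii).* Since $\kappa<1/4$, (19) gives $\varepsilon_n^{1-\kappa/4}\le r_n^4$. Hence
$$\|k_n\|_{C^3}\le Cq^{-3}r_02^{-n}.$$
The same bound holds for $|\nabla(W_nH_n)|$ on $\{|\operatorname{Re}z|<R_{n+1},\ |\operatorname{Im}z|<r_{n+1}\}$, where $h_n-W_nH_n$ extends $h_{n+1}$. As $r_0\to0$ with $\delta$, properties (i) and (ii) hold at step $n+1$ once $\delta$ is small, independently of $n$.

*Property (iii).* Apply Lemma 9 with $E=\overline{B'_{R_n'}}$ and $\varepsilon=C\varepsilon_n^{1-\kappa/4}$. On $B'_{R_{n+1}}$, by (19) and (21),
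$$
|g_{n+1}|\le|g_n|\,|1-(1+s)a_nb_nW_n|+C\varepsilon_n^{1+\kappa/2}\le C(r_n^\alpha+r_n)\varepsilon_n\le\varepsilon_{n+1}.
$$
The last inequality again holds for small $\delta$, independently of $n$. This completes the induction.

*The limit.* We have $\varepsilon_n\le q^{\alpha n(n-1)/4}$, whereas $r_n$ decays only geometrically. By (22), $\sum_n\|k_n\|_{C^j}<\infty$ for every $j$. So $h_n$ converges in $C^\infty$ to an admissible function $h$. By Lemma 6 and (15),
$$\|u_{h_n}-u_h\|_\infty\le C\|h_n-h\|_\infty^s\to0 .$$
Passing to the limit in (15) and using (iii), we get
$$|u_h(x',h(x')+t)|\le Ct^{1+s}\qquad(|x'|<\tfrac12,\ 0\le t\le\tfrac12).$$
Thus $\gamma u_h=0$ on the graph of $h$ over $B'_{1/2}$. The domain $\Omega=O_h$ is smooth, its closure is diffeomorphic to a closed ball, and $u_h$ is its second eigenfunction. ∎
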